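\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\vi}{\mathfrak{vi}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hk}{\widehat{\kappa}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hess}{Hess}

\title{Vertical indices as winding numbers and the topological invariance of the boundary of the Milnor fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pint\'er and Terpai proved that the boundary of the Milnor fibre of the image of a finitely determined germ $(\C^2,0)\to(\C^3,0)$ is a topological invariant of the germ. They also expressed its gluing coefficients, the vertical indices, through the Ekholm--Sz\H{u}cs linking invariant $L$. We give a short proof of these results. Each vertical index is minus the winding number of an explicit function on the double value curve, made from the Hessian of the equation of the image. The relation with $L$ is then a Taylor expansion, the formula $L=C-3T$ is the argument principle, and the invariance is an identity in the first cohomology of a $3$-torus. The same expansion compares the different definitions of $L$.
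\end{abstract}

\section{Introduction}

\subsection{The purpose of the paper}

Let $\Phi:(\C^2,0)\to(\C^3,0)$ be a finitely determined holomorphic germ, and let $F$ be the Milnor fibre of its image $X=\{g=0\}$. N\'emethi and Pint\'er \cite{NP2} obtained $\partial F$ by a surgery along the link of the double point curve $D=\bigcup_i D_i\subset\C^2$. The surgery has one integer coefficient for each branch $\Sigma_j$ of the double value curve $\Sigma=\Phi(D)$, the \emph{vertical index} $\vi_j$.

We reprove the following theorem. Here $\Phi|_{\fS}$ is the immersion $S^3\looparrowright S^5$ associated with $\Phi$, and $C$, $T$ are the numbers of cross caps and triple values of a stabilization. Finally, $L=L_1$ and $L_2$ are the two versions of the Ekholm--Sz\H{u}cs invariant.

\begin{thm}[Pint\'er--Terpai \cite{PT}]\label{th:main}
\leavevmode
\begin{enumerate}[(a)]
\item Every stable immersion $f:S^3\looparrowright S^5$ satisfies $L_1(f)=-L_2(f)$.
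\item For every finitely determined germ $\Phi$, summing over ordered pairs $(i,k)$,
\[
\sum_j\vi_j=-\sum_{i\neq k}D_i\cdot D_k-L(\Phi|_{\fS})
=-\sum_{i\neq k}D_i\cdot D_k-C(\Phi)+3T(\Phi).
\]
\item Let $\Phi,\Phi'$ be finitely determined, and suppose that $\psi\circ\Phi=\Phi'\circ\phi$ for germs of homeomorphisms $\phi$ of $(\C^2,0)$ and $\psi$ of $(\C^3,0)$. Then corresponding branches of $\Sigma$ and $\Sigma'$ have equal vertical indices, and there is an orientation preserving diffeomorphism $\partial F\simeq\partial F'$.
\end{enumerate}
\end{thm}

\subsection{Summary of the proof}

Two sheets of $X$ cross along $\Sigma\setminus\{0\}$. Use the equations of the branches $D_i$ as coordinates $x$ and $y$ on these sheets, transverse to $\Sigma$. Then
\[
g=\kappa\,xy+\text{higher order terms in }x,y,
\]
where $\kappa$ is a nowhere zero holomorphic function on $\Sigma\setminus\{0\}$. We show directly from the definition that $-\vi_j$ is the winding number of $\kappa$ along the link of $\Sigma_j$.

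Linking numbers with $X$ are winding numbers of $g$, and this gives the relation with $L$. A topological equivalence preserves the cohomology classes of $g$, $x$ and $y$ on the complement of $X$, up to a common sign. Hence it preserves that of $\kappa$ up to sign, and it only remains to determine the sign.

\subsection{Earlier work}

The proof in \cite{PT} develops a calculus of pairs of framings and a family of embedded $3$-manifolds near the image, and then identifies $\partial F$ in this family. Both steps treat twisted and untwisted components separately. We know of no other proof; the later paper \cite{GCP} quotes this one. Neither construction is needed here, and no result of \cite{PT} is used. As in \cite{PT}, we start from the surgery description of \cite{NP2}.

The equality $L=C-3T$, quoted in \cite{PT}, is due to N\'emethi and Pint\'er \cite{NP}. Pint\'er and S\'andor \cite{PS} reproved it, and gave the first proof of (a). We include a short proof of $L=C-3T$ which keeps the plan of \cite{PS}: stabilize, and find the local contributions $1$ and $-3$. The argument principle replaces their gluing of membranes. Counting special points of a double curve by the transverse Hessian is an older idea, which underlies de Jong's virtual number of $D_\infty$ points \cite{dJ}.

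The invariance proofs in \cite{PS,PT} transport a shifted copy of the double value curve by the homeomorphisms. Section~\ref{s:inv} is a cohomological form of that idea, which does not require $\phi$ and $\psi$ to preserve spheres or orientations. Orientation reversal is not discussed in \cite{PT}. To exclude it when $D$ is irreducible and singular, we use the chirality of algebraic knots.

\subsection{Structure of the article}

Section~\ref{s:pre} contains the definitions and the quoted results. Parts (a), (b) and (c) of Theorem~\ref{th:main} are proved in Sections~\ref{s:L}, \ref{s:vi} and \ref{s:inv}, respectively. Section~\ref{s:L} is not used later, and Section~\ref{s:inv} needs only Subsection~\ref{ss:kappa} from Section~\ref{s:vi}. Section~\ref{s:final} has a remark and a question.

\section{Preliminaries}\label{s:pre}

\subsection{The Ekholm--Sz\H{u}cs invariant and winding numbers}

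A continuous function $r:Z\to\C^*$ defines a class $[r]\in H^1(Z,\Z)$, and $[r_1r_2]=[r_1]+[r_2]$. The value of $[r]$ on a $1$-cycle $c$ is the winding number $\deg_c r$.

Let $f:S^3\looparrowright S^5$ be a stable immersion, so that its only multiple points are transverse double points. (Immersions into $\R^5\subset S^5$ are included.) Write $K=f(S^3)$. Let $\gamma=\bigsqcup_{i=1}^l\gamma_i$ be the link of double points and $\Upsilon=f(\gamma)$. The coorientations of the sheets of $K$ orient $\gamma$ and $\Upsilon$, and positive meridians have linking number $1$.

The involution $\iota$ of $\gamma$ exchanges the two preimages of a double value. Define $\sigma$ by $\iota(\gamma_i)=\gamma_{\sigma(i)}$. The components $\Upsilon_j$ are indexed by the sets $j=\{i,\sigma(i)\}$, which have one element (\emph{twisted} case) or two (\emph{untwisted} case). As $q=f(p)$ runs once around $\Upsilon_j$, its two preimages together cover $\bigcup_{i\in j}\gamma_i$ once. So in both cases, for $r:\gamma\to\C^*$,
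\begin{equation}\label{eq:norm}
\deg_{\Upsilon_j}\big(r(p)\,r(\iota p)\big)=\sum_{i\in j}\deg_{\gamma_i}r .
\end{equation}

The \emph{Seifert framing} $v$ of $\gamma$ is the normal field, unique up to homotopy, along which every $\gamma_i$ is shifted to a curve having linking number $0$ with $\gamma$. Shift $\Upsilon_j$ slightly along
\begin{equation}\label{eq:w}
w(q)=df(v(p))+df(v(\iota p)),\qquad q=f(p),
\end{equation}
and let $L^{(j)}$ be the linking number of the shifted curve with $K$. Then $L(f)=L_1(f)=\sum_jL^{(j)}$, see \cite{E}.

The normal bundle of $f$ has a nowhere zero section $\mathcal N$, unique up to homotopy. The invariant $L_2(f)$ of \cite{ESz} is defined in the same way, with $w(q)=\mathcal N(p)+\mathcal N(\iota p)$. As in \cite{PT}, the normal vector to each sheet is represented by a vector tangent to the other sheet.

Call a smooth function $g:S^5\to\C$ an \emph{equation of $K$} if $g^{-1}(0)=K$ and, near each point of $K$, it is a product with one factor for each sheet. Each factor is required to be a submersion defining its sheet with the correct coorientation. Thus $g=g_1g_2$ near a double value.

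\begin{lem}\label{le:shift}
Let $g$ be an equation of $K$, and let $w$ be a vector field along $\Upsilon_j$ tangent to neither sheet. The linking number of $K$ with the shift of $\Upsilon_j$ along $w$ is $\deg_{\Upsilon_j}\big(dg_1(w)\,dg_2(w)\big)$.
\end{lem}

\begin{proof}
Counting the zeros of $g$ on a generic $2$-chain bounded by a cycle $c\subset S^5\setminus K$ gives $\lk(c,K)=\deg_cg$. On the curve shifted by $\delta w$ we have $g=\delta^2dg_1(w)\,dg_2(w)+O(\delta^3)$.
\end{proof}

\subsection{Finitely determined germs}

We refer to \cite{MNB} for the following facts. A small representative of a finitely determined germ $\Phi$ is an immersion with only transverse double points off the origin. It has a \emph{stabilization} $\Phi_\nu$, with $\Phi_0=\Phi$. For $\nu\neq0$ the only further singularities of $\Phi_\nu$ are $C(\Phi)$ cross caps, with normal form $(s^2,st,t)$, and $T(\Phi)$ triple values, where the image has normal form $xyz=0$. A germ without double points is an embedding, and then (b) and (c) are trivial. We exclude this case.

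Let $g$ be a reduced equation of the image $X$. Let $h=\prod_{i=1}^lh_i$ be a reduced equation of $D$, with $D_i=\{h_i=0\}$. A star denotes removal of the origin. The involution $\iota$ acts holomorphically on $D^*$.

For a small ball $B\subset\C^3$, the preimage $\Phi^{-1}(B)$ serves as a Milnor ball for $D$. Its boundary $\fS$ is a $3$-sphere, and $\Phi|_{\fS}:\fS\looparrowright\partial B$ is a stable immersion \cite{NP}. Its curves $\gamma_i$ and $\Upsilon_j$ are the oriented links of $D_i$ and $\Sigma_j$, and $g|_{\partial B}$ is an equation of its image. If a holomorphic germ $r$ does not vanish identically on $D_i$, then $\deg_{\gamma_i}r$ is the intersection multiplicity of $D_i$ with the divisor of $r$. In particular $\deg_{\gamma_i}h_k=D_i\cdot D_k>0$ for $k\neq i$.

\subsection{The boundary of the Milnor fibre}\label{ss:surgery}

We recall the definition of $\vi_j$ from \cite[Section 4]{NP2}. Choose a germ $H:(\C^3,0)\to(\C,0)$ vanishing on $\Sigma$, which along $\Sigma^*$ is a submersion with zero set transverse to both sheets of $X$. The divisor of $H\circ\Phi$ is $D+D_\sharp$, and one sets
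\[
\lambda_i=-D_\sharp\cdot D_i-\sum_{k\neq i}D_k\cdot D_i .
\]
Near a point of $\Sigma^*$ factor $g=g_1g_2$, with one factor for each sheet. Along $\Sigma^*$ we have $dH=\beta_1dg_1+\beta_2dg_2$. The product $\beta_1\beta_2$ is independent of the factorization and is meromorphic on the normalization of $\Sigma_j$. Its order at the origin is $\mathfrak v_j=\deg_{\Upsilon_j}(\beta_1\beta_2)$. The vertical index is
\begin{equation}\label{eq:defvi}
\vi_j=\mathfrak v_j+\sum_{i\in j}\lambda_i .
\end{equation}

Let $N_i\subset\fS$ be a tubular neighbourhood of $\gamma_i$. Give $\partial N_i$ the basis formed by the meridian and the longitude having linking number $0$ with $\gamma_i$. Let $Y$ be the mapping torus of $(y,z)\mapsto(\bar y,-z)$ on $S^1\times[-1,1]$. Give $\partial Y$ the basis formed by a boundary circle of a fibre and a closed orbit of the suspension flow.

\begin{thm}[{\cite[Section 4]{NP2}}]\label{th:NP}
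The oriented manifold $\partial F$ is obtained from $\fS\setminus\bigcup_i\operatorname{int}N_i$ by gluing $\partial N_i$ to $\partial N_{\sigma(i)}$ for each untwisted $j=\{i,\sigma(i)\}$, and $\partial N_i$ to the boundary of a copy of $Y$ for each twisted $j=\{i\}$. In these bases the gluing matrix is $\left(\begin{smallmatrix}-1&\vi_j\\0&1\end{smallmatrix}\right)$.
\end{thm}

\subsection{Plane curves and their links}\label{ss:classical}

We use three classical results.
\begin{enumerate}[(K1)]
\item If a germ of homeomorphism of $(\C^2,0)$ maps the branches $D_i$ of a reduced curve to the branches $D_i'$ of another, then the Puiseux pairs and the intersection multiplicities of corresponding branches agree. Consequently some orientation preserving diffeomorphism of the $3$-spheres maps each oriented link component $\gamma_i$ to $\gamma_i'$ (Brauner, Burau, Zariski; see \cite[Chapter 8]{BK}).
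\item If an isomorphism between the groups of two oriented knots in oriented $3$-spheres preserves the meridian and the longitude, then the oriented knots are equivalent (Waldhausen; see \cite[Theorem 3.15]{BZ}).
\item The knot of a singular plane branch has nonzero signature, because it is a nontrivial closed positive braid \cite{R}. Hence it differs from its mirror image, however the latter is oriented.
\end{enumerate}
The last two are needed only at the end of Subsection~\ref{ss:sign}.

\section{The two versions of $L$}\label{s:L}

\subsection{Proof of Theorem~\ref{th:main}(a)}

Extend $f$ to an orientation preserving immersion $\widehat f:S^3\times\Delta\to S^5$, where $\Delta\subset\C$ is a small disc and the real direction of $\Delta$ represents $\mathcal N$. For $p\in S^3$ let $z_p$ be the $\Delta$-coordinate of the local inverse of $\widehat f$ at $(p,0)$.

The products $\prod_{f(p)=q}z_p$ are local equations of $K$, which differ on overlaps by nowhere zero factors. They define a section of a complex line bundle on $S^5$. This bundle is trivial, since $H^2(S^5,\Z)=0$, so the section is an equation $g$ of $K$. Near a double value $q=f(p)$ it has the form
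\[
g=u\,z_p\,z_{\iota p},
\]
and the values $u(q)$ define a function $u:\Upsilon\to\C^*$.

For $w=\mathcal N(p)+\mathcal N(\iota p)$ we have $dz_p(w)=dz_{\iota p}(w)=1$. By Lemma~\ref{le:shift}, $L_2(f)=\deg_\Upsilon u$.

Next let $h:S^3\to\C$ be the derivative of $g\circ\widehat f$ along $S^3\times\{0\}$ in the real direction of $\Delta$. Near $p$ it equals $(g/z_p)\circ f$. So $h$ vanishes exactly on $\gamma$, and there
\[
dh_p=u(q)\,dz_{\iota p}\circ df_p .
\]
Choose $v$ along $\gamma$ with $dh(v)=1$. Then $h$ has winding number $0$ on each shifted component of $\gamma$, so $v$ is the Seifert framing. The field \eqref{eq:w} satisfies $dz_p(w)=dz_{\iota p}(w)=1/u$. By Lemma~\ref{le:shift},
\[
L_1(f)=\deg_\Upsilon(u\cdot u^{-2})=-L_2(f). \eqno\square
\]

\subsection{Other normal fields}

Any normal framing of $f$ along $\gamma$ has the form $r\mathcal N$ with $r:\gamma\to\C^*$. Using it in place of $\mathcal N$ replaces $u$ by $u\,r(p)\,r(\iota p)$. By \eqref{eq:norm} the linking number becomes $L_2(f)+\deg_\gamma r$. The third version of the invariant considered in \cite{ESz,PT} subtracts $\deg_\gamma r$ from this number, so it equals $L_2(f)$.

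\section{The vertical indices as winding numbers}\label{s:vi}

\subsection{The Hessian along the double value curve}\label{ss:kappa}

Let $p\in D_i^*$ and $q=\Phi(p)$. Near $q$ write $g=g_1g_2$, where $g_2$ defines the sheet coming from $p$ and $g_1$ the sheet coming from $\iota p$. For $\xi_1\in T_p\C^2$ and $\xi_2\in T_{\iota p}\C^2$ the product rule gives
\begin{equation}\label{eq:hess}
\Hess_qg\,(d\Phi\,\xi_1,d\Phi\,\xi_2)=dg_1(d\Phi\,\xi_1)\;dg_2(d\Phi\,\xi_2).
\end{equation}
Since the sheets are transverse, the two linear forms on the right are nonzero, and their kernels are the tangent lines of $D$. Hence there are nonzero numbers $\kappa(q)$ and $\hk(q)$ such that
\begin{equation}\label{eq:kappa}
\begin{aligned}
\Hess_qg\,(d\Phi\,\xi_1,d\Phi\,\xi_2)&=\kappa(q)\;dh_i(\xi_1)\,dh_{\sigma(i)}(\xi_2)\\
&=\hk(q)\;dh(\xi_1)\,dh(\xi_2).
\end{aligned}
\end{equation}
The definition is symmetric in $p$ and $\iota p$. So $\kappa$ and $\hk$ are nowhere zero holomorphic functions on $\Sigma^*$.

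\begin{prop}\label{pr:vi}
$\vi_j=-\deg_{\Upsilon_j}\kappa$.
\end{prop}

\begin{proof}
Put $r_i=(H\circ\Phi)/h_i$, so that $\deg_{\gamma_i}r_i=-\lambda_i$. Choose $\xi_1,\xi_2$ with $dh_i(\xi_1)=dh_{\sigma(i)}(\xi_2)=1$. Evaluating $dH=\beta_1dg_1+\beta_2dg_2$ on their images gives
\[
r_i(p)=\beta_1\,dg_1(d\Phi\,\xi_1),\qquad r_{\sigma(i)}(\iota p)=\beta_2\,dg_2(d\Phi\,\xi_2).
\]
Therefore $r_i(p)\,r_{\sigma(i)}(\iota p)=\beta_1\beta_2\,\kappa(q)$. Take winding numbers along $\Upsilon_j$ and use \eqref{eq:norm}. We get $-\sum_{i\in j}\lambda_i=\mathfrak v_j+\deg_{\Upsilon_j}\kappa$, which is the claim by \eqref{eq:defvi}.
\end{proof}

\subsection{The sum of the vertical indices}

Theorem~\ref{th:main}(b) follows from the next two propositions, by summing the first one over $j$.

\begin{prop}\label{pr:Lj}
We have $L^{(j)}=\deg_{\Upsilon_j}\hk$ and
\[
\vi_j=-L^{(j)}-\sum_{i\in j}\sum_{k\neq i}D_i\cdot D_k .
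\]
\end{prop}

\begin{proof}
As in Section~\ref{s:L}, a field $v$ along $\gamma$, tangent to $\fS$ and with $dh(v)=1$, is the Seifert framing. By \eqref{eq:hess} and \eqref{eq:kappa}, the field \eqref{eq:w} satisfies $dg_1(w)\,dg_2(w)=\hk$. Lemma~\ref{le:shift} gives the first equality.

Along $D_i$ we have $dh=(h/h_i)\,dh_i$, hence
\[
\kappa(q)=\hk(q)\cdot\frac{h}{h_i}(p)\cdot\frac{h}{h_{\sigma(i)}}(\iota p).
\]
The second equality now follows from \eqref{eq:norm} and Proposition~\ref{pr:vi}.
\end{proof}

\begin{prop}\label{pr:CT}
$\deg_\Upsilon\hk=C(\Phi)-3T(\Phi)$.
\end{prop}

\begin{proof}
Let $\Phi_\nu$ be a stabilization. Take reduced equations $g_\nu$ and $h_\nu$ of the image and of the double point hypersurface of the unfolding $(p,\nu)\mapsto(\Phi_\nu(p),\nu)$. Off the origin the unfolding is locally trivial, by stability. So for each fixed $\nu$ these are reduced equations of the image and of the double point curve of $\Phi_\nu$, and we may assume $g_0=g$, $h_0=h$.

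Formula \eqref{eq:kappa} defines a nowhere zero holomorphic function $\hk_\nu$ on the double value curve $\Sigma_\nu$, away from the cross caps and triple values. The curve $\Sigma_\nu\cap\partial B$ and the function on it vary continuously with $\nu$. By the argument principle on the normalization of $\Sigma_\nu\cap B$, for small $\nu\neq0$ the number $\deg_\Upsilon\hk$ is the sum of the orders of $\hk_\nu$ above the cross caps and triple values. Multiplying the equations by units does not change these orders, so we compute them in the normal forms.

\emph{Cross cap.} For $(s^2,st,t)$ the equations are $xz^2-y^2$ and $t$. At the double value $(x,0,0)=(s^2,0,0)$ the vectors $\partial_t$ map to $(0,\pm s,1)$. Hence $\hk_\nu=2s^2+2x=4x$, a simple zero.

\emph{Triple value.} The image has equation $xyz$. On the planes $y=0$ and $x=0$ the double point curve has equations $xz$ and $yz$. At $(0,0,z)$ the vectors $\partial_x$ and $\partial_y$ give $\hk_\nu=z/z^2=1/z$. So there is a simple pole on each of the three axes.
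\end{proof}

\subsection{Examples}

\begin{ex}[{The germs $(s,t^2,t\,a(s,t^2))$}]
Here $h=a(s,t^2)$, $g=y\,a(x,y)^2-z^2$ and $\iota(s,t)=(s,-t)$. Formula \eqref{eq:kappa} gives $\hk=4y=-4\,t(p)\,t(\iota p)$. Hence
\[
\vi_j=-\sum_{i\in j}\Big(D_i\cdot\{t=0\}+\sum_{k\neq i}D_i\cdot D_k\Big),
\]
in agreement with \cite[Section 5]{NP2}.
\end{ex}

\begin{ex}[The family $H_k$]
Let $\Phi=(s,\,st+t^{3k-1},\,t^3)$ and $\rho=e^{2\pi\sqrt{-1}/3}$. Then
\[
g=z^{3k-1}-y^3+x^3z+3xyz^k,\qquad h_1=s-\rho^2t^{3k-2},\qquad h_2=s-\rho\,t^{3k-2}.
\]
The involution maps $(s,t)\in D_1$ to $(s,\rho t)\in D_2$. The vectors $\partial_s$ at these points map to $(1,t,0)$ and $(1,\rho t,0)$, so
\[
\kappa=6xz+3(1+\rho)\,t\,z^k-6\rho\,t^2y=9\rho^2\,t^{3k+1}.
\]
Thus $\vi=-3k-1$, the value found in \cite{NP2,PT} by means of an auxiliary germ $H$.
\end{ex}

\section{Topological invariance}\label{s:inv}

\subsection{Coordinates along the double value curve}

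Choose a linear function $s$ on $\C^2$ which is constant on no branch of $D$. For a small representative, $(s,h_i)$ is a local coordinate system at every $p\in D_i^*$. For small $x$ let $P(p,x)$ be the point near $p$ with coordinates $(s(p),x)$. Fix $i$ and define, near $D_i^*\times\{0\}$ in $D_i^*\times\C^2$,
\[
E(p,x,y)=\Phi(P(p,x))+\Phi(P(\iota p,y))-\Phi(p).
\]
Then $E(p,x,0)=\Phi(P(p,x))$ and $E(p,0,y)=\Phi(P(\iota p,y))$ parametrize the two sheets of $X$. These are transverse, so $E$ is locally biholomorphic along $D_i^*\times\{0\}$, and
\begin{equation}\label{eq:normal}
g\circ E=x\,y\,u,\qquad u(p,0,0)=\kappa(\Phi(p)),
\end{equation}
with $u$ holomorphic and nowhere zero. The value of $u$ is obtained by applying $\partial_x\partial_y$ and using \eqref{eq:kappa}. In the twisted case $E$ is not injective, which does not matter below.

\subsection{Invariance up to sign}

Let $\psi\circ\Phi=\Phi'\circ\phi$ as in Theorem~\ref{th:main}(c), and mark the objects belonging to $\Phi'$ with a prime. Then $\psi(X)=X'$, $\phi(D)=D'$ and $\phi\iota=\iota'\phi$. Number the branches so that $\phi(D_i)=D_i'$; then $\sigma=\sigma'$. Take $B$ so small that $\psi(B)$ lies in the interior of $B'$.

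The first cohomology of the complement of an irreducible hypersurface germ in a Milnor ball is infinite cyclic, generated by the class of a reduced equation. It does not change when the ball shrinks. Likewise, $H_1(D_i^*,\Z)$ is generated by $\gamma_i$. Since $\phi$ and $\psi$ are invertible, there are signs $\alpha,\alpha_i,\eta_i\in\{\pm1\}$ such that
\[
[g'\circ\psi]=\alpha\,[g],\qquad [h_i'\circ\phi]=\alpha_i\,[h_i],\qquad \phi_*[\gamma_i]=\eta_i\,[\gamma_i'] .
\]
These hold on the complement of $X$, on the complement of $D_i$, and in $H_1(D_i'^{\,*},\Z)$, respectively.

\begin{prop}\label{pr:sign}
For every $i\in j$ we have $\alpha_i=\alpha$ and $\vi_j'=\alpha\eta_i\,\vi_j$.
\end{prop}

\begin{proof}
The map $E'$ is a local homeomorphism and $\gamma_i$ is compact. Hence, for a small disc $\Delta\subset\C$, there is a continuous map $\Psi=(p',x',y')$ on $\gamma_i\times\Delta\times\Delta$ with
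\[
E'\circ\Psi=\psi\circ E,\qquad \Psi(p,0,0)=(\phi(p),0,0).
\]
Because $\psi\circ\Phi=\Phi'\circ\phi$, on the two sheets we have
\[
\begin{array}{lll}
y=0: & y'=0, & x'=h_i'\big(\phi(P(p,x))\big),\\[2pt]
x=0: & x'=0, & y'=h_{\sigma(i)}'\big(\phi(P(\iota p,y))\big).
\end{array}
\]
Also $x'y'\neq0$ when $xy\neq0$, since $\psi$ maps the complement of $X$ to that of $X'$.

Thus $x'$ has no zero on $\gamma_i\times\Delta^*\times\Delta$. This space deformation retracts onto its part $y=0$, and $h_i(P(p,x))=x$. Therefore $[x']=\alpha_i[x]$. In the same way $[y']=\alpha_{\sigma(i)}[y]$.

Now pull back $\alpha[g]=[g'\circ\psi]$ by $E$ and use \eqref{eq:normal} for both germs. In $H^1(\gamma_i\times\Delta^*\times\Delta^*,\Z)$ we obtain
\begin{equation}\label{eq:key}
\alpha\big([x]+[y]+[u]\big)=\alpha_i[x]+\alpha_{\sigma(i)}[y]+[u'\circ\Psi].
\end{equation}
The functions $u$ and $u'\circ\Psi$ have no zeros on $\gamma_i\times\Delta\times\Delta$. So evaluating \eqref{eq:key} on a circle in the $x$-disc gives $\alpha=\alpha_i$. Evaluating it on $\gamma_i\times\{x_0\}\times\{y_0\}$, and moving $(x_0,y_0)$ to the origin in the two remaining terms, gives
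\[
\alpha\deg_{\gamma_i}(\kappa\circ\Phi)=\deg_{\phi(\gamma_i)}(\kappa'\circ\Phi')=\eta_i\deg_{\gamma_i'}(\kappa'\circ\Phi').
\]
The coverings $\gamma_i\to\Upsilon_j$ and $\gamma_i'\to\Upsilon_j'$ have the same degree, so Proposition~\ref{pr:vi} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(c)}\label{ss:sign}

It suffices to prove that $\vi_j'=\vi_j$ for all $j$. Indeed, the diffeomorphism $\fS\to\fS'$ provided by (K1) matches the oriented link components, and hence their meridians and longitudes. Since $\sigma=\sigma'$, Theorem~\ref{th:NP} then builds $\partial F$ and $\partial F'$ from the same data. We remove the sign in Proposition~\ref{pr:sign}, in three cases.

\emph{$D$ is reducible.} Given $i$, choose $k\neq i$. Computing $\deg_{\gamma_i}(h_k'\circ\phi)$ in two ways gives $\alpha\,D_i\cdot D_k=\eta_i\,D_i'\cdot D_k'$. Both intersection multiplicities are positive, so $\alpha\eta_i=1$.

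\emph{$D$ is smooth.} Choose a holomorphic vector field $\xi$ on $(\C^2,0)$ with $dh(\xi)=1$. Using $\xi$ in \eqref{eq:kappa} shows that $\kappa$ is bounded near the origin. Hence its winding number is nonnegative, and $\vi\leq0$. By (K1) the curve $D'$ is smooth too, so $\vi'\leq0$. Together with $\vi'=\pm\vi$ this gives $\vi'=\vi$.

\emph{$D$ is irreducible and singular.} By the conic structure, $\phi$ induces an isomorphism between the groups of the knots $\gamma$ and $\gamma'$. It sends a thin torus around $\gamma$ into a punctured tubular neighbourhood of $D'^{\,*}$. A loop in this neighbourhood is determined up to homotopy by its projection to $D'^{\,*}$ and the winding number of $h'$. So the isomorphism takes the meridian and longitude $(m,\ell)$ to $\big((m')^{\alpha},(\ell')^{\eta_1}\big)$. If $\alpha\eta_1=-1$, then by (K2) the knot $\gamma'$ is the mirror image of $\gamma$, up to the orientation of the knot. But $\gamma'$ is equivalent to $\gamma$ by (K1), and this contradicts (K3). Hence $\alpha\eta_1=1$. \hfill$\square$

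\section{Final remark and an open question}\label{s:final}

Pint\'er and Terpai ask in \cite{PT} for a description of $\vi_j$ that uses neither an auxiliary germ nor a splitting of $g$. Proposition~\ref{pr:vi} provides one. For generic linear coordinates $(s,t)$, the number $-\vi_j$ is the order at the origin, on the normalization of $\Sigma_j$, of
\[
\frac{\Hess_{\Phi(p)}g\,\big(\partial_t\Phi(p),\,\partial_t\Phi(\iota p)\big)}{\partial_th_i(p)\;\partial_th_{\sigma(i)}(\iota p)},\qquad p\in D_i^*,\quad i\in j .
\]

\begin{question}
Is $\kappa$ always bounded near the origin? Equivalently, is $\vi_j\leq0$ for every finitely determined germ and every $j$?
\end{question}

\noindent With a positive answer, the argument for smooth $D$ in Subsection~\ref{ss:sign} would cover all three cases.

\end{document}
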